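\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemma*}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Standing assumptions}
\numberwithin{equation}{section}

\newcommand\BR{\mathbb{R}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cR{\mathcal{R}}
\newcommand\e{\mathrm{e}}
\newcommand\vep{\varepsilon}
\newcommand\de{\delta}
\newcommand\wh{\widehat}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\Rm{\mathrm{Rm}}
\newcommand\Ric{\mathrm{Ric}}
\newcommand\Dom{\mathrm{Dom}}
\newcommand\norm[2]{\Vert #1\Vert_{#2}}
\newcommand\opnorm[2]{|\!|\!| #1 |\!|\!|_{#2}}

\begin{document}

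\title[Riesz transforms of higher order]
{Riesz transforms of higher order,\\ bounded geometry and spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete connected Riemannian manifold of infinite volume.
Assuming nothing about its curvature, injectivity radius or volume growth,
we prove a converse to the known boundedness results for the Riesz transforms
$\nabla^k\cL^{-k/2}$. If these operators are bounded on $L^p(M)$ for every $k$,
then either $M$ is Euclidean, or some dilates of $M$ converge to a cylinder,
or $M$ is conformal, via a slowly varying factor, to a manifold with bounded
geometry and spectral gap. The last condition is also sufficient, and it
characterises the non-Euclidean manifolds on which the boundedness survives
conformal perturbations. We also show that if $M$ has cocompact isometry group,
then a Riesz transform of order at least two is bounded if and only if
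$M$ has spectral gap or is the product of a Euclidean space and a compact manifold.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\ge2$
and infinite volume. We write $\nabla$ for the covariant derivative, $\cL$ for the
nonnegative Laplace--Beltrami operator and $b$ for the bottom of its $L^2$ spectrum.
The Riesz transform of order $k$ is the operator $\cR_k=\nabla^k\cL^{-k/2}$.
The problem of deciding on which manifolds these operators are bounded on $L^p$
goes back to E.M.~Stein \cite{St} and R.S.~Strichartz \cite{Str}.

For $k=1$ and $1<p\le2$ the geometry of $M$ plays no role, by a recent theorem of
R.~Chen, R.~Jiang, B.~Li and H.-Q.~Li \cite{CJLL}. For $k=2$ it does; see \cite{P}
for a survey. The general results for large $k$ rest on two hypotheses:
\emph{bounded geometry} and \emph{spectral gap}, i.e., $b>0$.
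Under hypotheses of this kind the $L^2$ estimates follow from work of T.~Aubin \cite{Au},
and N.~Lohou\'e \cite{Lo} obtained $L^p$ estimates for the transforms of even order on
Cartan--Hadamard manifolds. J.-Ph.~Anker \cite{An} treated all orders on symmetric spaces
of the noncompact type. G.~Mauceri, S.~Meda and M.~Vallarino \cite{MMV} used an atomic
decomposition of their Hardy type spaces $X^k(M)$ to show that $\cR_{2k}$ maps $X^k(M)$
into $L^1$, and is bounded on $L^p$ for $1<p<2$, provided that $b$ and the injectivity
radius are positive and that the curvature is bounded together with $2k-2$ derivatives.
Further results for even orders are in \cite{MMPV}, where the problem of finding
geometric conditions for the odd orders is raised.

Our aim is to determine to what extent the two hypotheses are \emph{necessary}.
Taken literally, they are not. The space $\BR^n$ and the cylinder $\BR\times S^2$
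have no spectral gap. Moreover, we shall see that all the Riesz transforms remain bounded
if the hyperbolic metric is multiplied by $(1+s^2)^a$, where $s$ is the distance from a
point and $a\ge-1$. This destroys the gap if $a>0$ and the curvature bounds if $a<0$.

The main result of the paper, Theorem~\ref{t: main}, says that there are no other kinds of
exception. Suppose that all the Riesz transforms are bounded on $L^p(M)$ for one $p$ in
$(1,\infty)$. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $M$ is isometric to $\BR^n$;
\item[(b)] $M$ has a \emph{neck}: a sequence of pointed dilates of $M$ converges to
a flat vector bundle of positive rank, different from $\BR^n$;
\item[(c)] $g=\e^{2\psi}\wh g$, where $\wh g$ has bounded geometry and spectral gap, and
$\psi$ is \emph{slowly varying}: with respect to $\wh g$, it has bounded derivatives and
uniformly sublinear oscillation.
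\end{enumerate}
Conversely, (c) implies that the transforms of all orders, even and odd, are bounded for
all $p$ in $(1,\infty)$. This gives a necessary and sufficient geometric condition on
every manifold without necks, for instance on every Cartan--Hadamard surface, and on every
Cartan--Hadamard manifold with pointwise pinched Ricci curvature. On an arbitrary
non-Euclidean $M$, with or without necks, (c) is equivalent to the boundedness of the
Riesz transforms for $g$ and for all its admissible conformal perturbations.
Thus, up to a slowly varying change of the unit of length, the manifolds with bounded
geometry and spectral gap are the only non-Euclidean ones on which these estimates
hold in a stable way.

We do not classify the manifolds with necks in general. We describe them in two important
cases, where one transform suffices. If $M$ has cocompact isometry group, $k\ge2$ and
$1<p<\infty$, then $\cR_k$ is bounded on $L^p(M)$ if and only if $b>0$ or $M$ is isometric
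to $\BR^d\times K$, with $K$ compact (Theorem~\ref{t: cocompact}). This settles the problem,
for $k\ge2$, on all homogeneous manifolds and all normal coverings of closed manifolds.
If $M$ has polynomial growth of degree $D$ and $\cR_k$ is bounded on $L^p(M)$ for one
$k>2+D/p$, then $M$ is a flat vector bundle over a manifold of finite volume
(Theorem~\ref{t: polynomial}). The closest earlier result known to us is due to
A.F.M.~ter~Elst, D.W.~Robinson and A.~Sikora \cite{ERS}. It concerns a different family of
operators, built from invariant vector fields on a Lie group of polynomial growth, and
states that those of second order are bounded on $L^2$ exactly when the group is a local
direct product of a compact group and a nilpotent group.

The proofs are based on the following observation. The boundedness of $\cR_k$ forces
functions of low frequency to be close, at the scale of the curvature, to solutions
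of $\nabla^ku=0$. A complete manifold which is not a flat vector bundle of positive rank has no such
solutions, apart from the constants. We exploit this by a blow-up argument, in the spirit of
M.T.~Anderson \cite{A}. The main difficulty is that, in the absence of curvature bounds,
the blow-ups need not have complete limits. We overcome it by centring them at points
where a suitably weighted resolvent kernel is almost maximal.

The paper is organised as follows. Section~\ref{s: background} contains the notation and
the known results that we need. In Section~\ref{s: polynomials} we study the equation
$\nabla^ku=0$ and define necks. The main theorem is proved in Section~\ref{s: main},
except for a lemma on the slow variation of the conformal factor, to which
Section~\ref{s: proof} is devoted. Section~\ref{s: fixed} deals with transforms of a fixed order.

The letters $C$ and $c$ stand for positive constants whose value may change at each
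occurrence. They never depend on the points or on the test functions under consideration.
We write $A\approx B$ if $cA\le B\le CA$, and $\opnorm{\mathcal T}{p}$ for the norm of an
operator $\mathcal T$ between $L^p$ spaces of functions or tensors.

\section{Notation and preliminary results} \label{s: background}

\begin{assumptions}
The manifold $(M,g)$ is smooth, complete and connected, has dimension $n\ge2$, and its
Riemannian measure $\mu$ is infinite. The exponent $p$ is in $(1,\infty)$.
\end{assumptions}

We denote by $d$ the distance, by $B(x,r)$ the geodesic balls, and by $\Rm$ and $\Ric$ the
Riemann and the Ricci tensor. A complete manifold has \emph{bounded geometry} if its
injectivity radius is positive and $\nabla^j\Rm$ is bounded for every $j\ge0$.
A \emph{dilate} of $M$ is a manifold of the form $(M,r^{-2}g)$, with $r$ a positive constant.

\begin{definition}
We say that $\cR_k$ is \emph{bounded on} $L^p(M)$ if
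\begin{equation} \label{f: Riesz}
\norm{\nabla^ku}{p}\le C\,\norm{\cL^{k/2}u}{p}
\qquad\forall u\in\Dom_p(\cL^{k/2}),
\end{equation}
where $\Dom_p$ is the domain in $L^p(M)$ and the derivatives are distributional.
\end{definition}

The best constant in (\ref{f: Riesz}) is the same for all the dilates of $M$.

\begin{remark} \label{r: semigroup}
We shall use the following standard properties of $\cL$.
\begin{enumerate}
\item[(i)] The heat semigroup is bounded and analytic on $L^p(M)$ \cite{St}.
Hence (\ref{f: Riesz}) implies that
\begin{equation} \label{f: heat}
\opnorm{\nabla^k\e^{-t\cL}}{p}\le C\,t^{-k/2}\qquad\forall t>0.
\end{equation}
By the moment inequality, it also implies that
\begin{equation} \label{f: moment}
\norm{\nabla^ku}{p}\le C\,\bigl(\norm{u}{p}+\norm{\cL^ku}{p}\bigr)
\qquad\forall u\in\Dom_p(\cL^{k}).
\end{equation}
\item[(ii)] $\opnorm{(\vep+\cL)^{is}}{p}\le C\,\e^{\pi|s|}$ for all $s$ in $\BR$ and
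$\vep>0$ \cite{Co}.
\item[(iii)] Since $\mu(M)=\infty$, the operator $\cL$ is injective on $L^2(M)$. Consequently
$\e^{-t\cL}$ and $\vep(\vep+\cL)^{-1}$ tend to $0$ strongly on $L^p(M)$, as $t\to\infty$ and
$\vep\to0$ respectively.
\end{enumerate}
\end{remark}

\begin{definition}
The \emph{regularity radius} $\rho(x)$ is the supremum of all $r>0$ such that, at each point of
$B(x,r)$, we have $|\Rm|\le r^{-2}$ and the injectivity radius is at least $r$.
\end{definition}

If $M=\BR^n$, then $\rho\equiv\infty$. In all other cases $\rho$ is finite, positive and
$1$-Lipschitz. Under dilations it scales like a length.

\begin{remark} \label{r: geometry}
We need two results from Riemannian geometry.
\begin{enumerate}
\item[(i)] There is $r_0$ in $(0,1/2)$, depending only on $n$, such that if $\rho(x)=1$,
then $B(x,r_0)$ carries harmonic coordinates, vanishing at $x$, in which the eigenvalues of the
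metric lie in $[1/4,4]$ \cite{JK}.
\item[(ii)] Let $(M_i,z_i)$ be complete pointed manifolds of dimension $n$. Suppose that the
injectivity radii at $z_i$ are bounded below and that, for all $j$ and $s$, the tensors
$\nabla^j\Rm$ are bounded on $B(z_i,s)$ uniformly in $i$. Then a subsequence converges to a
complete connected pointed manifold $(N,o)$ (see \cite{Ha} and \cite[Thm~7.1.3]{To}).
\end{enumerate}
Here and below, \emph{convergence} means that there are base point preserving embeddings into $M_i$
of open sets that exhaust $N$, such that the pulled back metrics converge to that of $N$ in
$C^\infty_{\mathrm{loc}}$.
\end{remark}

The next lemma is a form of the Gagliardo--Nirenberg inequalities. We derive it from the
one-dimensional pointwise inequality of V.~Maz'ya and T.~Shaposhnikova \cite{MS}.

\begin{lemma} \label{l: GN}
Suppose that $u$ is smooth, that $\norm{u}{\infty}\le1$ and that $\norm{\nabla^ju}{p}\le A_j$ for all
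$j\ge0$. Then, for all $j\ge0$ and $q$ in $[p,\infty)$, the norm $\norm{\nabla^ju}{q}$ is bounded by a
constant that depends only on $n$, $p$, $q$, $j$ and the sequence $(A_i)$.
\end{lemma}

\begin{proof}
Let $\cM$ be the Hardy--Littlewood maximal operator on $\BR$, and let $F$ be a smooth vector valued function.
Averaging Taylor's formula over $[0,s]$ gives
$|F'(0)|\le C\,\bigl(s^{-1}\cM F(0)+s\,\cM F''(0)\bigr)$ for all $s>0$. Hence
$|F'(0)|^2\le C\,\cM F(0)\,\cM F''(0)$ whenever both factors are finite.

We apply this to the components of a tensor field $T$ in a parallel frame along each unit speed
geodesic, and integrate over the unit tangent bundle. The geodesic flow preserves the Liouville measure.
So the maximal ergodic theorem and H\"older's inequality give
$$
\norm{\nabla T}{q}^2\le C\,\norm{T}{q_0}\,\norm{\nabla^2T}{q_1},
\qquad 2/q=1/q_0+1/q_1,\quad 1<q_0,q_1<\infty,
$$
where $C$ depends only on $n$ and on the exponents.

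Let $a_j$ be the infimum of the numbers $1/q$ for which the conclusion holds for $\nabla^j$.
Then $a_0=0$, $0\le a_j\le1/p$ and $2a_j\le a_{j-1}+a_{j+1}$. A bounded convex sequence is
nonincreasing. Thus $a_j=0$ for every $j$, and the lemma follows by H\"older's inequality.
\end{proof}

\section{Polynomials and necks} \label{s: polynomials}

In this section $N$ is an arbitrary complete connected Riemannian manifold.

\begin{definition}
A smooth function $u$ on $N$ is a \emph{polynomial} if $\nabla^ku=0$ for some $k$.
A vector field $Y$ is an \emph{Euler field of rank} $d$ if $P=\nabla Y$ is a parallel field of orthogonal
projections of rank $d$ and $PY=Y$.

Let $S$ be a complete connected manifold, possibly a point, with universal cover $\widetilde S$.
A \emph{flat bundle of rank $d$ over $S$} is the Riemannian quotient
$(\BR^d\times\widetilde S)/\pi_1(S)$, where $\pi_1(S)$ acts on $\BR^d$ by linear isometries.
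\end{definition}

Note that $S$ need not be flat. The position vector in the fibres of a flat bundle is an Euler field,
and the square of its length is a polynomial. The following converse uses an idea of K.~Nomizu and H.~Ozeki
\cite{NO}; see also the appendix of \cite{Se}.

\begin{proposition} \label{p: bundle}
The following hold:
\begin{enumerate}
\item[(i)] if $N$ has a nonconstant polynomial, then it has an Euler field of positive rank;
\item[(ii)] if $Y$ is an Euler field of rank $d$ on $N$, then $N$ is a flat bundle of rank $d$, and $Y$
is the position vector in the fibres.
\end{enumerate}
\end{proposition}

\begin{proof}
To prove (i), take a real nonconstant polynomial $u$, and $m\ge1$ such that $\nabla^mu$ is parallel and
nonzero. Set $T=\nabla^{m-1}u$ and $v=|T|^2/2$. Then $\nabla^2v(X,X)=|\nabla_XT|^2$. Hence the Hessian $H$ of $v$ is
a nonzero parallel field of symmetric endomorphisms. Let $H^\dagger$ be the field which is $0$ on the
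kernel of $H$ and inverts $H$ on its range. It is parallel, and $H^\dagger\nabla v$ is an Euler field
with the same rank as $H$.

We now prove (ii). By de Rham's theorem, the range and the kernel of $P$ split the universal cover of $N$ as a
Riemannian product $E\times\widetilde S$. The lift of $Y$ is tangent to $E$ and independent of the second variable.
On $E$, the function $|Y|^2/2$ has gradient $Y$, and its Hessian is the metric. By Tashiro's theorem \cite{Ta},
$E=\BR^d$ and $Y$ is the position vector. The deck transformations preserve $P$ and $Y$. Therefore each of them is
the product of a linear isometry of $\BR^d$ and an isometry of $\widetilde S$. They act freely and properly on
$\{0\}\times\widetilde S$, and (ii) follows.
\end{proof}

\begin{definition}
A \emph{cylinder} is a flat bundle of positive rank which is not isometric to a Euclidean space.
We say that $M$ \emph{has a neck} if there are points $z_i$ and positive numbers $r_i$ such that
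$(M,r_i^{-2}g,z_i)$ converges to a cylinder.
\end{definition}

\begin{remark} \label{r: no necks}
At each point of a cylinder there is a unit vector $\xi$ such that $\Ric(\xi,\xi)=0$. Suppose that $M$ is a
Cartan--Hadamard manifold and that $|\Rm|\le C\,|\Ric(\xi,\xi)|$ for all unit vectors $\xi$. Every limit of dilates
of $M$ satisfies the same inequality and has infinite injectivity radius. If such a limit were a cylinder, it would have
zero curvature, and hence be Euclidean. Thus $M$ has no necks. The inequality is automatic when $n=2$.
\end{remark}

The absence of polynomials has the following quantitative form.

\begin{lemma} \label{l: no polynomials}
Suppose that $(M_i,z_i)$ converges to $(N,o)$ and that all polynomials on $N$ are constant. For every
$k\ge2$ and $r>0$ there exists $R$ such that
$$
\sum_{j=1}^{k-1}\norm{\nabla^ju}{L^p(B(z_i,r))}\le R\,\norm{\nabla^ku}{L^p(B(z_i,R))}
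\qquad\forall i\ge R\quad\forall u\in C^\infty(M_i).
$$
In particular, this applies to the constant sequence $(M_i,z_i)=(N,o)$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are functions $u_i$ for which the left-hand side equals $1$ and
$\norm{\nabla^ku_i}{L^p(B(z_i,R))}\to0$ for every $R$. We pull them back to $N$ and subtract constants, so that they have
mean zero on $B=B(o,r/2)$.

Let $\Omega$ be a smooth bounded connected open set containing $B(o,2r)$. Every tensor field $T$
satisfies Kato's inequality $|\nabla|T||\le|\nabla T|$. Hence, by Poincar\'e's inequality,
\begin{equation} \label{f: Poincare}
\norm{T}{L^p(\Omega)}\le C\,\bigl(\norm{T}{L^p(B)}+\norm{\nabla T}{L^p(\Omega)}\bigr)
\end{equation}
for the pulled back metrics, uniformly for large $i$. We take $T=\nabla^{k-1}u_i,\dots,\nabla u_i$ in turn, and then use
the normalisation of the mean. This shows that $(u_i)$ is bounded in $W^{k,p}(\Omega)$. By Rellich's theorem
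a subsequence converges, weakly in $W^{k,p}_{\mathrm{loc}}(N)$ and strongly in $W^{k-1,p}_{\mathrm{loc}}(N)$, to a function $u$.
The strong convergence shows that $u$ is not constant. Moreover $\nabla^ku=0$. This equation expresses the partial derivatives
of order $k$ in terms of those of lower order, so that $u$ is smooth. We have reached a contradiction.
\end{proof}

\section{The geometric characterisation} \label{s: main}

We mark with a hat the objects associated to a second metric $\wh g$ on $M$.

\begin{definition}
Suppose that $\wh g$ has bounded geometry. A smooth real function $\psi$ is \emph{slowly varying} if
$\wh\nabla^j\psi$ is bounded for every $j\ge1$, and for every $\vep>0$ there exists $C_\vep$ such that
\begin{equation} \label{f: slow}
|\psi(x)-\psi(y)|\le\vep\,\wh d(x,y)+C_\vep\qquad\forall x,y\in M.
\end{equation}
\end{definition}

\begin{remark} \label{r: conformal}
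Suppose that $\wh g$ has bounded geometry. We fix a maximal separated set $\{x_\nu\}$ with small mesh, and a partition of
unity $\{\chi_\nu\}$ with uniformly bounded derivatives, subordinate to a uniformly locally finite covering by normal
coordinate balls centred at the points $x_\nu$. We may assume that $\chi_\nu\ge c$ on a ball of fixed radius about $x_\nu$.
\begin{enumerate}
\item[(i)] Suppose that $g=\e^{2\psi}\wh g$, and that $\wh\nabla^j\psi$ is bounded for $j\ge1$. In the chart centred at $x_\nu$
the metric $\e^{-2\psi(x_\nu)}g$ is uniformly elliptic and bounded in $C^\infty$, uniformly in $\nu$. Hence $\rho\ge c\,\e^\psi$.
Moreover, for a function $\varphi$, all the $\wh\nabla^j\varphi$ are bounded if and only if all the $\e^{j\psi}|\nabla^j\varphi|$ are.
\item[(ii)] If $\psi$ is slowly varying and $\vep>0$, then there is a smooth function $\psi_\vep$ such that
\begin{equation} \label{f: psi eps}
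\sup|\psi-\psi_\vep|<\infty
\qquad\hbox{and}\qquad
|\wh\nabla\psi_\vep|+|\wh\nabla^2\psi_\vep|\le\vep.
\end{equation}
Indeed, $h=\inf_y\bigl(\psi(y)+c\vep\,\wh d(\cdot,y)\bigr)$ is $c\vep$-Lipschitz, and $h-\psi$ is bounded by (\ref{f: slow}).
If $c$ is small, we may take $\psi_\vep=\sum_\nu h(x_\nu)\chi_\nu$.
\end{enumerate}
\end{remark}

The necessity part of our theorem rests on three lemmas. The first produces the metric $\wh g$. Its proof uses finite
propagation speed, as in \cite{CGT} and in the construction of atoms in \cite{MMV}, to build compactly supported test functions.

\begin{lemma} \label{l: regularity}
Suppose that $M\ne\BR^n$ and that $\cR_k$ is bounded on $L^p(M)$ for every $k$. Then
\begin{equation} \label{f: curvature}
|\nabla^j\Rm|\le C_j\,\rho^{-2-j}\qquad\forall j\ge0.
\end{equation}
Furthermore, there is a smooth function $\psi$ such that $\e^\psi\approx\rho$, the metric $\wh g=\e^{-2\psi}g$ has bounded
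geometry, and $\wh\nabla^j\psi$ is bounded for every $j\ge1$.
\end{lemma}

\begin{proof}
Fix $x$, and dilate so that $\rho(x)=1$. Let $h$ be one of the harmonic coordinates on $B=B(x,r_0)$ given by
Remark~\ref{r: geometry}~(i). Choose $\chi$ in $C_c^\infty(B(x,3r_0/4))$ with $0\le\chi\le1$ and $\chi=1$ on $B(x,r_0/2)$.
No bounds on its derivatives are needed. Fix an even function $\omega$ in $C_c^\infty(-r_0/8,r_0/8)$ with integral $1$, and set
$$
u=\int_{\BR}\omega(t)\,\cos(t\sqrt{\cL})(\chi h)\wrt t.
$$
By the spectral theorem $\norm{\cL^mu}{2}\le C_m$ for all $m$, and by finite propagation speed $u$ is in $C_c^\infty(B)$.
Since $\cL(\chi h)=0$ on $B(x,r_0/2)$ and
$$
\cos(t\sqrt{\cL})(\chi h)=\chi h-\int_0^t(t-s)\,\cos(s\sqrt{\cL})\,\cL(\chi h)\wrt s,
$$
we also have $u=h$ on $B(x,r_0/4)$.

Nash's inequality holds on $C_c^\infty(B)$ with a constant depending only on $n$. Hence the Dirichlet heat semigroup of $B$ is
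ultracontractive, and $\norm{v}{\infty}\le C\,\norm{(1+\cL)^nv}{2}$ for all $v$ in $C_c^\infty(B)$. Thus $\norm{\cL^mu}{p}\le C_m$, and
(\ref{f: moment}) gives
$$
\norm{\nabla^jh}{L^p(B(x,r_0/4))}\le C_j\qquad\forall j\ge0.
$$
Kato's inequality and finitely many applications of the first order Sobolev inequalities on a coordinate ball now yield
$|\nabla^jh(x)|\le C_j$ for all $j$. By the Ricci identity, $\Rm(\cdot,\cdot)\nabla h$ is an antisymmetrisation of $\nabla^3h$.
We differentiate this identity $j$ times. The gradients of the $n$ coordinates form a uniformly nondegenerate basis at $x$, so
(\ref{f: curvature}) follows by induction on $j$.

By (\ref{f: curvature}) and the Jacobi equation, the metrics $\rho(x)^{-2}g$ are uniformly elliptic and bounded in $C^\infty$ in
their normal coordinates on $B(x,\rho(x)/2)$. Choose a maximal disjoint family of balls
\begin{equation} \label{f: Whitney}
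B(y_\nu,\rho_\nu/100),\qquad\rho_\nu=\rho(y_\nu).
\end{equation}
Since $\rho$ is $1$-Lipschitz, the balls $B(y_\nu,\rho_\nu/20)$ cover $M$, and the balls $B(y_\nu,\rho_\nu/10)$ have bounded overlap.
Let $\{\theta_\nu\}$ be a partition of unity subordinate to the latter, with $|\nabla^j\theta_\nu|\le C_j\rho_\nu^{-j}$, and set
$\psi=\sum_\nu\theta_\nu\log\rho_\nu$. Then $\psi-\log\rho$ is bounded and $|\nabla^j\psi|\le C_j\rho^{-j}$ for $j\ge1$.
Thus every point is the centre of a chart of fixed size in which $\wh g$ is uniformly elliptic and bounded in $C^\infty$,
and in which the derivatives of $\psi$ are uniformly bounded. This proves the last assertion.
\end{proof}

\begin{lemma} \label{l: local}
Suppose that $M$ is as in Lemma~\ref{l: regularity} and has no necks. For every $k\ge2$ and every positive nonincreasing function
$\eta$ on $[0,\infty)$ there exists $R\ge1$ with the following property. If $\de=\rho(z)$ and
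\begin{equation} \label{f: lower}
\rho\ge\eta(s)\,\de\quad\hbox{on }B(z,s\de)\qquad\forall s\in(0,R],
\end{equation}
then
$$
\sum_{j=1}^{k-1}\de^j\,\norm{\nabla^ju}{L^p(B(z,\de/4))}
\le R\,\de^k\,\norm{\nabla^ku}{L^p(B(z,R\de))}
\qquad\forall u\in C^\infty(M).
$$
\end{lemma}

\begin{proof}
Suppose that for each positive integer $i$ the assertion with $R=i$ fails at a point $z_i$. Let $M_i$ be the dilate of $M$ in which
$\rho(z_i)=1$. By (\ref{f: curvature}), (\ref{f: lower}) and Remark~\ref{r: geometry}~(ii), a subsequence of $(M_i,z_i)$ converges to a
complete manifold $N$. If $N$ were Euclidean, the convergence of the curvatures and of the exponential maps would give
$\rho(z_i)\ge2$ in $M_i$ for large $i$. So $N$ is neither Euclidean nor a cylinder. By Proposition~\ref{p: bundle} its polynomials
are constant, and Lemma~\ref{l: no polynomials} gives a contradiction.
\end{proof}

The third lemma is the core of the argument. We prove it in Section~\ref{s: proof}.

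\begin{lemma} \label{l: slow}
Suppose that $M$ is as in Lemma~\ref{l: regularity} and has no necks. Then the function $\psi$ of that lemma is slowly varying.
\end{lemma}

When $M\neq\BR^n$, we call a smooth real function $\varphi$ \emph{admissible} if $\rho^j|\nabla^j\varphi|$ is bounded for every $j\ge0$.
In this case $\e^{2\varphi}g$ is complete and has infinite volume. We can now state our main result.

\begin{theorem} \label{t: main}
Let $M$ be a complete connected manifold of infinite volume, not isometric to $\BR^n$, and let $p$ be in $(1,\infty)$.
Consider the following statements:
\begin{enumerate}
\item[(i)] $\cR_k$ is bounded on $L^p(M)$ for every positive integer $k$;
\item[(ii)] for every admissible $\varphi$, the manifold $(M,\e^{2\varphi}g)$ satisfies {\rm(i)};
\item[(iii)] $g=\e^{2\psi}\wh g$, where $\wh g$ has bounded geometry and spectral gap, and $\psi$ is slowly varying.
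\end{enumerate}
Then {\rm(ii)} and {\rm(iii)} are equivalent, and they imply {\rm(i)}. If $M$ has no necks, then the three statements are
equivalent, and in {\rm(iii)} one may take $\e^\psi\approx\rho$.
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). In Steps~I and II we show that (iii) implies (i) and (ii). In Steps~III and IV we show that (i) implies (iii)
if there are no necks. In Step~V we show that (ii) implies (iii).

\emph{Step I: weighted estimates.} Assume (iii), and write $r=\e^\psi$. For $V$ in $C_c^\infty(M)$, we apply the spectral gap inequality of
$\wh g$ to $\e^{(n-2)\psi_\vep/2}V$. If $\vep$ is small, the term containing $\wh\nabla\psi_\vep$ is absorbed by the left-hand side.
We fix such an $\vep$, and replace $\psi_\vep$ by $\psi$ at the cost of a constant. In terms of $g$, the result is the Hardy inequality
\begin{equation} \label{f: Hardy}
\int_Mr^{-2}\,V^2\wrt\mu\le H\int_M|\nabla V|^2\wrt\mu.
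\end{equation}

Let $a$ be a real number. Set $\gamma=2+p(a-2)$ and $w=\e^{\gamma\psi_\vep}$, with a new $\vep$. Then $|\nabla w|\le|\gamma|\,\vep\,w/r$.
Let $\Omega$ be a smooth bounded connected open set, and let $f\ge0$ be in $C_c^\infty(\Omega)$. Let $v\ge0$ be the solution of $\cL v=f$
that vanishes on $\partial\Omega$. By Hopf's lemma $V=v^{p/2}$ is in $W_0^{1,2}(\Omega)$. If $\vep$ is small, then (\ref{f: Hardy}), applied to
$w^{1/2}V$, gives $\int wr^{-2}V^2\wrt\mu\le4H\int w|\nabla V|^2\wrt\mu$. Hence, if $\vep$ is small enough,
$$
\begin{aligned}
\int_\Omega w\,v^{p-1}f\wrt\mu
&=\frac{4(p-1)}{p^2}\int_\Omega w\,|\nabla V|^2\wrt\mu+\frac2p\int_\Omega V\,\langle\nabla V,\nabla w\rangle\wrt\mu\\
&\ge c\int_\Omega w\,r^{-2}\,v^p\wrt\mu.
\end{aligned}
$$
Since $w\approx r^\gamma$, H\"older's inequality yields $\norm{r^{a-2}v}{p}\le C\,\norm{r^af}{p}$, with $C$ independent of $\Omega$.

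Set $\cG=\int_0^\infty\e^{-t\cL}\wrt t$. We let $\Omega$ exhaust $M$, and then use density and Fatou's lemma. This gives
$\norm{r^{a-2}\cG f}{p}\le C\,\norm{r^af}{p}$ for all measurable $f\ge0$. If $u$ is in $\Dom_p(\cL)$, then
$(\vep+\cL)^{-1}\cL u\to u$ by Remark~\ref{r: semigroup}~(iii), whence $|u|\le\cG|\cL u|$. Therefore
$\norm{r^{a-2}u}{p}\le C\,\norm{r^a\cL u}{p}$, and by iteration
\begin{equation} \label{f: Rellich m}
\norm{r^{-2m}u}{p}\le C\,\norm{\cL^mu}{p}\qquad\forall u\in\Dom_p(\cL^m).
\end{equation}

\emph{Step II: boundedness of the Riesz transforms.} We use weighted Sobolev spaces of Kondratiev type (cf.\ \cite{AIN});
for $\psi=0$ the argument is classical \cite{Tr}. Write $r_\nu=r(x_\nu)$. For $s\ge0$, let $E_s$ be the space of all sequences $(f_\nu)$
in the Bessel potential space $H^{s,p}(\BR^n)$ such that
$$
\norm{(f_\nu)}{E_s}^p=\sum_\nu r_\nu^{\,n-sp}\,\norm{f_\nu}{H^{s,p}}^p<\infty.
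$$
These spaces form a complex interpolation scale \cite[Ch.~5 and 6]{BL}. Set $Ju=(\chi_\nu u)_\nu$, where $\chi_\nu u$ is read in the
$\wh g$-normal coordinates at $x_\nu$. By Remark~\ref{r: conformal}~(i),
$$
\norm{Ju}{E_0}\le C\,\norm{u}{p}
\qquad\hbox{and}\qquad
\norm{\nabla^ku}{p}\le C\,\norm{Ju}{E_k}.
$$
In these coordinates the operators $r_\nu^2\cL$ are uniformly elliptic, with coefficients bounded in $C^\infty$.
The interior elliptic estimates and (\ref{f: Rellich m}) give, for every $\vep>0$,
$$
\norm{Ju}{E_{2k}}\le C\,\bigl(\norm{\cL^ku}{p}+\norm{r^{-2k}u}{p}\bigr)
\le C\,\norm{\cL^ku}{p}\le C\,\norm{(\vep+\cL)^ku}{p}.
$$
We interpolate the analytic family $\e^{z^2}J(\vep+\cL)^{-kz}$, $0\le\operatorname{Re}z\le1$, using Remark~\ref{r: semigroup}~(ii).
At $z=1/2$ we obtain $\norm{Ju}{E_k}\le C\,\norm{(\vep+\cL)^{k/2}u}{p}$, with $C$ independent of $\vep$. Letting $\vep\to0$ proves (i).

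If $\varphi$ is admissible, then $\psi+\varphi$ is slowly varying by Remark~\ref{r: conformal}~(i). Thus $\e^{2\varphi}g$ satisfies (iii), and (ii) follows.

\emph{Step III: a Rellich inequality.} Assume now that (i) holds and that $M$ has no necks. Let $\psi$ and $\wh g$ be as in
Lemma~\ref{l: regularity}. By Lemma~\ref{l: slow}, it only remains to prove that $\wh g$ has spectral gap.

Let $R$ be given by Lemma~\ref{l: local} for $k=4$ and $\eta\equiv1/2$. Call a point $z$ \emph{low} if $\rho\ge\rho(z)/2$ on $B(z,R\rho(z))$.
From a point $y$ which is not low we can move along a geodesic of length less than $R\rho(y)$ to the first point where $\rho=\rho(y)/2$.
This path has $\wh g$-length at most $CR$. If the move can be repeated $m$ times, then (\ref{f: slow}) gives
$m\log2\le\vep\,CRm+C_\vep$. With $\vep$ small, this bounds $m$. Hence there is a constant $K$ such that, for every $y$, the ball
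$\Omega_y=\wh B(y,K)$ contains $B(z,R\rho(z))$ for some low point $z$.

On $\Omega_y$ we have $\rho\approx\rho(y)$. The local Poincar\'e inequality for $\wh g$ gives, as in (\ref{f: Poincare}),
$$
\norm{T}{L^p(\Omega_y)}\le C\,\bigl(\norm{T}{L^p(B(z,\rho(z)/4))}+\rho(y)\,\norm{\nabla T}{L^p(\Omega_y)}\bigr).
$$
We take $T=\nabla^3u$ and then $T=\nabla^2u$, and use Lemma~\ref{l: local} at $z$. This gives
$\norm{\rho^{-2}\nabla^2u}{L^p(\Omega_y)}\le C\,\norm{\nabla^4u}{L^p(\Omega_y)}$. Summing the $p$-th powers over $y$ in $\{x_\nu\}$, we obtain
$$
\norm{\rho^{-2}\cL u}{p}\le C\,\norm{\nabla^4u}{p}\le C\,\norm{\cL^2u}{p}
$$
for all smooth $u$ in $\Dom_p(\cL^2)$. Now take $u=(\vep+\cL)^{-1}\phi$, with $\phi$ in $C_c^\infty(M)$. Then
$\norm{\cL^2u}{p}\le2\norm{\cL\phi}{p}$, and $\cL u\to\phi$ in $L^p(M)$ as $\vep\to0$. By Fatou's lemma,
\begin{equation} \label{f: Rellich}
\norm{\rho^{-2}\phi}{p}\le C\,\norm{\cL\phi}{p}\qquad\forall\phi\in C_c^\infty(M).
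\end{equation}

\emph{Step IV: the spectral gap.} Write $D\phi=|\wh\nabla\phi|+|\wh\nabla^2\phi|$ and $a=n/p-2$. Since
$|\cL\phi|\le C\,\e^{-2\psi}D\phi$, inequality (\ref{f: Rellich}) implies that
$$
\norm{\e^{a\psi}\phi}{L^p(\wh\mu)}\le C\,\norm{\e^{a\psi}D\phi}{L^p(\wh\mu)}.
$$
We substitute $\phi=\e^{-a\psi_\vep}\chi$, with $\chi$ in $C_c^\infty(M)$ and $\vep\le1$, and set $W=\e^{a(\psi-\psi_\vep)}$. By (\ref{f: psi eps}),
$$
\norm{W\chi}{L^p(\wh\mu)}\le C\,\vep\,\norm{W\chi}{L^p(\wh\mu)}+C\,\norm{W\,D\chi}{L^p(\wh\mu)},
$$
with $C$ independent of $\vep$. Fix $\vep$ such that $C\vep\le1/2$. Since $W\approx1$, we conclude that
$\norm{\chi}{L^p(\wh\mu)}\le C\,\norm{D\chi}{L^p(\wh\mu)}$.

Consider the graph in which $\nu$ and $\nu'$ are neighbours when the supports of $\chi_\nu$ and $\chi_{\nu'}$ meet. For a finite set $I$ of vertices,
take $\chi=\sum_{\nu\in I}\chi_\nu$. The last inequality shows that at least $c\,\#I$ vertices of $I$ have a neighbour outside $I$.
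The graph has bounded degree and is roughly isometric to $(M,\wh g)$. By Kanai's theorem \cite{K}, the linear isoperimetric inequality
passes from the graph to $(M,\wh g)$. Then $\wh g$ has spectral gap by Cheeger's inequality, and (iii) holds with $\e^\psi\approx\rho$.

\emph{Step V: removal of the necks.} Assume (ii). Then Lemma~\ref{l: regularity} applies to $M$. Let $\zeta$ be a smooth even function, supported in
$(-1/100,1/100)$, such that $\zeta(s)=s^2$ near $0$. Define $\varphi=A\,\zeta\bigl(d(y_\nu,\cdot)/\rho_\nu\bigr)$ on each of the balls
(\ref{f: Whitney}), and $\varphi=0$ elsewhere. This function is admissible. We mark with a prime the objects associated to $g'=\e^{2\varphi}g$.
At the points $y_\nu$,
$$
\Ric'=\Ric-4(n-1)\,A\,\rho_\nu^{-2}\,g\le-\rho_\nu^{-2}\,g',
$$
provided that $A$ is large in terms of $n$. Every point $x$ lies within distance $\rho(x)$ of some $y_\nu$ with $\rho_\nu\approx\rho(x)$.
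Hence $\rho'\le C\rho$. Also $\rho'\ge c\rho$, by Remark~\ref{r: conformal}~(i).

Suppose that $(M,r_i^{-2}g',z_i)$ converges to $N$. If $\rho'(z_i)/r_i\to\infty$, then $N$ is Euclidean. Otherwise $N$ contains a limit of points
$y_\nu$, and its Ricci tensor is negative definite there. In neither case is $N$ a cylinder, so $g'$ has no necks.

By Steps~III and IV, $g'=\e^{2\psi'}\wh g'$ as in (iii), with $\e^{\psi'}\approx\rho'\approx\rho$. The function $\varphi$ is admissible for $g'$ too,
so that $\psi'-\varphi$ is slowly varying by Remark~\ref{r: conformal}~(i). Since $g=\e^{2(\psi'-\varphi)}\wh g'$, statement (iii) holds. The theorem is proved.
\end{proof}

\begin{remark} \label{r: examples}
Let $\wh g$ be the hyperbolic metric and $s$ the hyperbolic distance from a point. The function $\log(1+s^2)$ is slowly varying.
Hence all the Riesz transforms of the complete metrics $(1+s^2)^a\,\wh g$, $a\ge-1$, are bounded for every $p$ in $(1,\infty)$.
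If $a>0$, the volume growth is subexponential, and $b=0$. If $a<0$, the curvature tends to $-\infty$.
For a related second order $L^2$ estimate in the latter regime, see \cite{MV}.

The assumption on necks cannot be dropped from the implication from (i) to (iii). Indeed, $\BR\times S^2$ satisfies (i), by the proof of
Theorem~\ref{t: cocompact} below. Its regularity radius is constant, so (iii) and (\ref{f: Hardy}) would force $b>0$.
\end{remark}

\section{Riesz transforms of a fixed order} \label{s: fixed}

In this section necks are allowed, and we assume the boundedness of just one transform. We first observe that (\ref{f: heat}) passes to
the base of a flat bundle.

\begin{lemma} \label{l: base}
If $M$ is a flat bundle over $S$, then $\opnorm{\nabla^k\e^{-t\cL_S}}{p}\le\opnorm{\nabla^k\e^{-t\cL}}{p}$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $G_\tau$ be the Gauss--Weierstrass kernel on the fibres. It is well defined on $M$, because it is radial. If $f$ is in $L^p(S)$, then
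$\e^{-t\cL}(G_\tau f)=G_{\tau+t}\,\e^{-t\cL_S}f$. Restricting the covariant derivatives to horizontal vectors, we see that
$$
\norm{G_{\tau+t}}{L^p(\BR^d)}\,\norm{\nabla^k\e^{-t\cL_S}f}{L^p(S)}
\le\opnorm{\nabla^k\e^{-t\cL}}{p}\,\norm{G_\tau}{L^p(\BR^d)}\,\norm{f}{L^p(S)}.
$$
The ratio of the two Gaussian norms tends to $1$ as $\tau\to\infty$.
\end{proof}

\begin{theorem} \label{t: cocompact}
Suppose that the isometry group of $M$ acts cocompactly, that $k\ge2$ and that $p$ is in $(1,\infty)$. Then $\cR_k$ is bounded on $L^p(M)$
if and only if either $b>0$, or $M$ is isometric to $\BR^d\times K$ for some compact manifold $K$.
\end{theorem}

\begin{proof}
The manifold $M$ has bounded geometry. If $b>0$, then $\cR_k$ is bounded by Theorem~\ref{t: main}. Suppose that $M=\BR^d\times K$.
Averaging over $K$ is a contraction that commutes with $\cL$. On functions that are constant along $K$, (\ref{f: Riesz}) is the Euclidean estimate.
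On functions with mean zero along $K$, the heat semigroup decays exponentially in $L^p$, so that
$\norm{(1+\cL)^{k/2}u}{p}\le C\,\norm{\cL^{k/2}u}{p}$. Moreover $\norm{\nabla^ku}{p}\le C\,\norm{(1+\cL)^{k/2}u}{p}$, by the argument of Step~II above
with $\psi=0$ and $\vep=1$, where (\ref{f: Rellich m}) is not needed. Thus all the Riesz transforms of $\BR^d\times K$ are bounded.

Conversely, suppose that $\cR_k$ is bounded. Let $d$ be the dimension of the space of parallel gradient fields on $M$. Their flows split $M$ as
$\BR^d\times N$, where $N$ has no nonconstant function with zero Hessian. Isometries preserve this splitting, so $N$ has cocompact isometry group.
We assume that $N$ is noncompact, and prove that it has spectral gap. This will show that $b>0$.

We claim that all polynomials on $N$ are constant. Otherwise $N$ has an Euler field $Y$ of positive rank, by Proposition~\ref{p: bundle}.
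The function $f=|Y|$ is unbounded, and $|\nabla f|=1$ and $|\nabla^2f|\le C/f$ where $f>0$. Fix $o$ in $N$, and choose isometries $\gamma_i$ such that
$f(\gamma_io)\to\infty$. A subsequence of $f\circ\gamma_i-f(\gamma_io)$ converges in $C^1_{\mathrm{loc}}$ to a function with unit gradient and zero Hessian.
This contradiction proves the claim.

We apply Lemma~\ref{l: no polynomials} to $(N,o)$, with $r$ so large that every unit ball lies in an isometric image of $B(o,r)$. Summing over a uniformly
locally finite covering by unit balls, we obtain $\norm{\nabla u}{L^p(N)}\le C\,\norm{\nabla^ku}{L^p(N)}$ for all smooth $u$. By (\ref{f: heat}) and Lemma~\ref{l: base},
$$
\opnorm{\nabla\e^{-t\cL_N}}{p}\le C\,t^{-1}\qquad\forall t\ge1.
$$
Since $N$ has bounded geometry, the interior parabolic estimates show that these operators are uniformly bounded on $L^1$ and on $L^\infty$ for $t\ge1$.
By interpolation, $\opnorm{\nabla\e^{-t\cL_N}}{2}\le C\,t^{-\theta}$, where $\theta=\min(p,p')/2>1/2$ and $p'$ is the conjugate exponent.

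If $\lambda$ in $(0,1]$ belongs to the spectrum of $\cL_N$, then the choice $t=1/\lambda$ gives $\lambda^{1/2}\le C\,\lambda^\theta$. So the spectrum omits an interval
$(0,c)$. Finally, $0$ is not an eigenvalue, because $N$ has infinite volume. Hence $N$ has spectral gap.
\end{proof}

\begin{remark}
For an infinite normal covering of a closed manifold, $b>0$ if and only if the deck group is nonamenable \cite{Br}. Thus, if the deck group is amenable and
$M$ is not of the form $\BR^d\times K$, no Riesz transform of order $k\ge2$ is bounded on any $L^p(M)$. If $\Ric\ge0$, then $b=0$, and $\cR_2$ is bounded on
$L^2(M)$ by Bochner's formula. Hence Theorem~\ref{t: cocompact} extends the theorem of J.~Cheeger and D.~Gromoll \cite{CG} on the universal cover of a closed
manifold with nonnegative Ricci curvature.
\end{remark}

\begin{theorem} \label{t: polynomial}
Suppose that $\mu(B(o,r))\le C\,r^D$ for some point $o$ and all $r\ge1$, and that $\cR_k$ is bounded on $L^p(M)$ for some $k>2+D/p$.
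Then $M$ is a flat bundle over a manifold of finite volume.
\end{theorem}

\begin{proof}
Choose an Euler field $Y$ of maximal rank, possibly $0$. By Proposition~\ref{p: bundle}, $M$ is a flat bundle over a manifold $S$.
All polynomials on $S$ are constant. Otherwise $S$ would have an Euler field of positive rank, and adding its horizontal lift to $Y$ would increase the rank.
The volume of the balls of $S$ grows at most like $r^D$, and $S$ satisfies (\ref{f: heat}) by Lemma~\ref{l: base}.

From now on we work on $S$, with a base point $o$, and suppose that $S$ has infinite volume. Fix $\phi\ge0$ in $C_c^\infty(S)$ with integral $1$.
For large $r$, let $f$ be the indicator function of $B(o,r)$, let $t=r^{2-\vep}$, and set
$$
u=\int_t^T\e^{-s\cL_S}f\wrt s.
$$
Here $T>t$ is so large that $\langle\e^{-T\cL_S}f,\phi\rangle\le1/r$. If $\vep$ is small, then
$$
\norm{\nabla^ku}{p}\le C\,t^{1-k/2}\,r^{D/p}\longrightarrow0\qquad\hbox{as }r\to\infty.
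$$
By Lemma~\ref{l: no polynomials}, $\langle\nabla u,\nabla\phi\rangle\to0$. On the other hand,
$$
\langle\nabla u,\nabla\phi\rangle=\langle f,\e^{-t\cL_S}\phi\rangle-\langle\e^{-T\cL_S}f,\phi\rangle.
$$
A complete manifold of polynomial growth is stochastically complete, so $\e^{-t\cL_S}\phi$ has integral $1$. By the Davies--Gaffney inequality on dyadic annuli,
its integral outside $B(o,r)$ is at most $C\sum_{j\ge0}(2^jr)^{D/2}\exp(-c\,4^jr^\vep)$, which tends to $0$ (see \cite{G} for both facts).
Hence $\langle\nabla u,\nabla\phi\rangle\to1$, a contradiction.
\end{proof}

\begin{remark}
If $\Ric\ge0$ and $\cR_k$ is bounded on $L^p(M)$ for one $k>2+n/p$, then $M$ is a flat bundle over a compact manifold.
Indeed, a complete manifold with nonnegative Ricci curvature and finite volume is compact.

Theorem~\ref{t: polynomial} also shows that (\ref{f: slow}) cannot be replaced by a small Lipschitz constant. In the notation of Remark~\ref{r: examples},
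let $\psi=\vep\,(1+s^2)^{1/2}$, with $\vep>0$. The metric $\e^{2\psi}\wh g$ has polynomial growth, and its Ricci tensor is negative definite where $s=0$.
Hence $\cR_k$ is unbounded for all large $k$.
\end{remark}

\section{Proof of Lemma~\ref{l: slow}} \label{s: proof}

We place a source at a point $x$, and study its resolvent at the points where $\rho$ is much smaller than $\rho(x)$. Harnack's inequality bounds it from below
by an exponential of $-\wh d(x,\cdot)$. We shall see that the Riesz transforms bound it from above by every power of $\rho/\rho(x)$. Comparing the two
bounds will prove the lemma, whose statement we recall.

\begin{lemma*}[{\bf \ref{l: slow}}]
Suppose that $M\ne\BR^n$ has no necks and that $\cR_k$ is bounded on $L^p(M)$ for every $k$. Then the function $\psi$ of Lemma~\ref{l: regularity}
is slowly varying.
\end{lemma*}

\begin{proof}
Fix a point $x$, and dilate so that $\rho(x)=1$. This affects neither the constants in (\ref{f: Riesz}) and (\ref{f: curvature}) nor those in
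Lemma~\ref{l: local}. All the constants below are therefore independent of $x$. Let $f$ be a fixed smooth function of $d(x,\cdot)$, with values in $[0,1]$,
supported in $B(x,1/4)$ and equal to $1$ on $B(x,1/8)$. Set
$$
u=(1+\cL)^{-1}f.
$$
Then $u$ is smooth and $0<u\le1$.

\emph{Step I: two derivative estimates.} By (\ref{f: curvature}), $\norm{\cL^mu}{p}\le\norm{\cL^mf}{p}\le C_m$ for all $m$. Hence
$\norm{\nabla^ju}{p}\le C_j$ for all $j$, by (\ref{f: moment}). By Lemma~\ref{l: GN} the same holds with $q=\max(p,2n)$ in place of $p$.
Morrey's inequality for $|\nabla^ju|$ on $B(y,\rho(y)/4)$ gives
$$
|\nabla^ju(y)|\le C\,\rho(y)^{-n/q}\,\bigl(\norm{\nabla^ju}{q}+\rho(y)\,\norm{\nabla^{j+1}u}{q}\bigr).
$$
Therefore
\begin{equation} \label{f: absolute}
|\nabla^ju|\le C_j\,\rho^{-1/2}\qquad\hbox{on }\{\rho\le1\}.
\end{equation}
The important point is that the exponent is larger than $-1$ and does not depend on $j$.

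Comparison with the Dirichlet problem for $1+\cL$ on $B(x,1/2)$ shows that $u\ge c$ on $B(x,3/8)$. If $y$ is outside this ball and $\rho(y)\le1$, then
$\cL u=-u$ on $B(y,\rho(y)/8)$. After a dilation, Harnack's inequality and the interior estimates apply there with uniform constants.
Using these estimates outside $B(x,3/8)$ and (\ref{f: absolute}) inside, we get
\begin{equation} \label{f: relative}
|\nabla^ju|\le C_j\,\rho^{-j}\,u\qquad\hbox{on }\{\rho\le1\}.
\end{equation}

\emph{Step II: choice of a point.} Fix an integer $k\ge2$ and set
$$
F=u\,\rho^{1/2-k}.
$$
We claim that
\begin{equation} \label{f: claim}
\sup_MF\le C_k.
\end{equation}
Let $\eta(s)=(2A)^{-2}(1+s)^{-2k}$, where $A\ge1$ is the constant in (\ref{f: Taylor}) below. It depends only on $k$ and on the constants in
(\ref{f: absolute}) and (\ref{f: relative}). Let $R$ be the number that Lemma~\ref{l: local} associates to $k+2$ and $\eta$.

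Suppose that $F(z_0)\ge\Lambda$ at some point $z_0$. We shall reach a contradiction if $\Lambda$ exceeds a threshold independent of $x$.
Given $z_j$, choose, if possible, a point $z_{j+1}$ in $B(z_j,R\rho(z_j))$ such that $F(z_{j+1})>2F(z_j)$. Since $u\le1$,
$$
\rho(z_j)\le(2^j\Lambda)^{-1/(k-1/2)}.
$$
If the process never stopped, $(z_j)$ would be a Cauchy sequence along which the continuous function $F$ is unbounded. This is impossible, because $M$ is complete.
Hence there is a point $z$ such that, with $\de=\rho(z)$,
\begin{equation} \label{f: choice}
F(z)\ge\Lambda
\qquad\hbox{and}\qquad
F\le2F(z)\quad\hbox{on }B(z,R\de).
\end{equation}
If $\Lambda$ is large, then $\rho\le(R+1)\de\le1/2$ on $B(z,R\de)$. In particular, this ball does not meet the support of $f$.

\emph{Step III: the point $z$ satisfies {\rm(\ref{f: lower})}.} Suppose that (\ref{f: lower}) fails for some $s\le R$, and write $\eta$ for $\eta(s)$.
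Then there are a unit speed geodesic $\gamma$ issuing from $z$ and a first time $t_0<s$ such that $\rho(\gamma(\de t_0))=\eta\de$. Set
$$
w(t)=u(\gamma(\de t))/u(z)\qquad\forall t\in[0,t_0].
$$
On this segment $\rho\ge\eta\de$. Hence, by (\ref{f: absolute}),
$$
|w^{(k)}|\le C\,\frac{\de^k\,(\eta\de)^{-1/2}}{u(z)}=\frac{C\,\eta^{-1/2}}{F(z)}\le\frac{C\,\eta^{-1/2}}{\Lambda}.
$$
By (\ref{f: choice}), $w(t_0)\le2\eta^{k-1/2}$. So (\ref{f: relative}) gives
$$
|w^{(j)}(t_0)|\le C\,\eta^{k-j-1/2}\le C\,\eta^{1/2}\qquad\forall j\in\{0,\dots,k-1\}.
$$
Taylor's formula at $t_0$ now shows that
\begin{equation} \label{f: Taylor}
1=w(0)\le A\,(1+s)^k\,\bigl(\eta^{1/2}+\eta^{-1/2}\Lambda^{-1}\bigr).
\end{equation}
By the definition of $\eta$, the right-hand side is at most $1/2+2A^2(1+R)^{2k}\Lambda^{-1}$. This is less than $1$ if $\Lambda$ is large.
Thus (\ref{f: lower}) holds.

\emph{Step IV: proof of the claim.} By Step~III we may apply Lemma~\ref{l: local} at $z$, and obtain
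$$
\norm{\nabla^2u}{L^p(B(z,\de/4))}\le R\,\de^k\,\norm{\nabla^{k+2}u}{L^p(B(z,R\de))}.
$$
On $B(z,\de/4)$ we have $\sqrt n\,|\nabla^2u|\ge|\cL u|=u$, and $u\ge c\,u(z)$ by (\ref{f: relative}). So the left-hand side is at least $c\,\de^{n/p}\,u(z)$.
On $B(z,R\de)$ we have $\rho\ge\eta(R)\,\de$, so that the volume of this ball is at most $C\de^n$ by Bishop's theorem. By (\ref{f: absolute}), the right-hand side
is at most $C\,\de^{k-1/2+n/p}$. Hence
$$
\Lambda\le F(z)\le C,
$$
with $C$ independent of $\Lambda$ and $x$. This is false for large $\Lambda$, and (\ref{f: claim}) is proved.

\emph{Step V: conclusion.} Take two points $x$ and $y$ such that $\rho(y)<\rho(x)$, and join them by a minimising geodesic of $\wh g$. We replace $x$ by the last point of
this geodesic at which $\rho$ takes the value $\rho(x)$. This does not change $\rho(x)/\rho(y)$ and does not increase $\wh d(x,y)$.

Normalise so that $\rho(x)=1$, and let $u$ be as above. Along the geodesic $\rho\le1$, so that $|\wh\nabla\log u|\le C_0$ by (\ref{f: relative}).
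The constant $C_0$ does not depend on $k$. Since $u(x)\ge c$, the estimate (\ref{f: claim}) gives
$$
c\,\e^{-C_0\wh d(x,y)}\le u(y)\le C_k\,\bigl(\rho(y)/\rho(x)\bigr)^{k-1/2}.
$$
Taking logarithms, and recalling that $\psi-\log\rho$ is bounded, we find that
$$
|\psi(x)-\psi(y)|\le\frac{C_0}{k-1/2}\,\wh d(x,y)+C_k\qquad\forall x,y\in M.
$$
Since $k$ is arbitrary, (\ref{f: slow}) holds, and the lemma is proved.
\end{proof}

\end{document}
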